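\documentclass[a4paper]{jpconf}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Inflation, Renormalization, and an Exact Consistency Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The consistency condition of single-field inflation, with or without renormalization, is known order by order in the slow-roll expansion. We derive a version that needs no expansion. Let $\bar r$, $\bar n_t$ and $\bar n_t'$ be the tensor-to-scalar ratio, the tensorial index and its running, computed after averaging the logarithms of the spectra over $\ln k$ with a fixed window. Every canonical single-field model, including those with sharp features or ultra-slow-roll phases, obeys $\bar r\le 16X/(1+X)$ with $X=(\bar n_t'-\bar n_t)/2$, up to an explicit term of order $(k/aH)^2$ at the end of inflation. Power-law inflation saturates the bound, and the average cannot be omitted. We also write the adiabatically renormalized spectra exactly, as integrals with a non-negative kernel, and we extend the bound to renormalized spectra with controlled errors. Under explicit monotonicity conditions an integrated form of the bound survives the adiabatic subtraction unchanged, however large the subtraction is.
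\end{abstract}

\section{Introduction}

A single scalar field driving inflation generates scalar and tensorial perturbations from one and the same expansion history, so the two spectra cannot be independent. At leading order in slow roll their relation is $r=-8n_t$. The variances of both fields diverge in the ultraviolet, and Parker \cite{Parker} proposed to define the spectra by adiabatic subtraction \cite{PT}. Agull\'o, Navarro-Salas, Olmo and Parker \cite{ANOP} carried this out at leading order, evaluating each mode $n$ e-folds after its Hubble exit, with $n\epsilon\ll1$. They found a new consistency condition, which involves the running $n_t'\equiv dn_t/d\ln k$ and admits $n_t\ge0$ with $r\neq0$. The time of evaluation was soon questioned \cite{time}. Pla and Stefanek \cite{PS} have shown that the subtraction decays after a transition to a decelerating era, and in other schemes it is small on super-Hubble scales already during inflation \cite{soft}. It can also make a spectrum negative \cite{ZWY}. Meanwhile the unrenormalized relation has been pushed to higher orders \cite{higher,Leach}, and recently to any finite order \cite{Giare}.

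These consistency relations, like the inequality $r\le-8n_t$ for several fields or a reduced sound speed \cite{ineq}, rest on the slow-roll expansion. The generalized slow-roll method \cite{GSR} admits features, but it is again perturbative. In this work we obtain a consistency condition that holds for an arbitrary inflationary history. We first give an exact expression for the renormalized spectra, which determines the direction in which the subtraction moves $r$ and $n_t$. We then show that a suitable average of the logarithm of a spectrum is fixed by a mode of imaginary wavenumber. Such modes do not oscillate and can be compared without approximations. The outcome is the sharp inequality (\ref{main}), its integrated form (\ref{norun}), and their renormalized versions (\ref{renad}) and (\ref{renany}). The description of inflationary modes by Jost functions is due to earlier work on inverse scattering \cite{Jost}, and the dispersion relation that we use is a classical tool of that theory \cite{CS}. To our knowledge the inequalities are new.

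\section{Renormalized spectra in a general inflationary background}

Let us consider linear perturbations of a spatially flat universe driven by one canonical scalar field in Einstein gravity. Primes on functions of time denote derivatives with respect to the conformal time $\tau$, and a subscript $N$ denotes a derivative with respect to $N=\ln a$. We use the Hubble-flow functions $\epsilon=-H_N/H$, $\epsilon_2=(\ln\epsilon)_N$, $\epsilon_3=(\ln|\epsilon_2|)_N$, and so on. The spectra are evaluated at a time $\tau_f$, which may be the end of inflation or any earlier time. Our standing assumptions are the following.
\begin{itemize}
\item[(i)] $\epsilon$ is smooth and $0<\epsilon\le1$ for $\tau\le\tau_f$.
\item[(ii)] As $N\to-\infty$, $\epsilon$ stays below a constant smaller than one, and each $N$-derivative of $\ln\epsilon$ is bounded.
\end{itemize}
The first says that the expansion does not decelerate and that the inflaton does not stop. The second serves to define the vacuum. Neither requires any parameter to be small.

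Tensorial and scalar modes obey $v_k''+(k^2-U)v_k=0$, with $U=Z''/Z$ and $Z_t=a$, $Z_s=a\sqrt\epsilon$, respectively. Since $(1/aH)'=-(1-\epsilon)$, in the remote past $aH$ lies between two positive multiples of $1/|\tau|$, the $j$-th derivative of $U$ is $O(|\tau|^{-2-j})$, and $\ln Z$ and $\ln\epsilon$ are $O(\ln|\tau|)$. The Bunch--Davies modes are $v_k=e^{-ik\tau}m(k,\tau)/\sqrt{2k}$, where
\be\label{volterra}
m(k,\tau)=1+\int_{-\infty}^\tau \frac{e^{2ik(\tau-s)}-1}{2ik}\,U(s)\,m(k,s)\,ds\ .
\ee
The iteration of this equation converges because $U$ is integrable. In the remote past $m\to1$ and its time derivatives tend to zero. The unrenormalized spectra are
\be\label{spectra}
P_t=\frac{2k^2|m_t|^2}{\pi^2M_P^2Z_t^2}\ ,\qquad P_{\cal R}=\frac{k^2|m_s|^2}{8\pi^2M_P^2Z_s^2}\ .
\ee
The second-order adiabatic subtraction \cite{ANOP,PS} gives $P_t^{ren}$ and $P^{ren}_{\cal R}$ by replacing $k^2|m|^2$ in (\ref{spectra}) with
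\be
D(k,\tau)=k^2|m|^2-k^2-\tfrac12U\ .
\ee

Any product of two solutions of the mode equation is annihilated by the operator
\be
L=\partial_\tau^3+4(k^2-U)\partial_\tau-2U'\ ,
\ee
which is familiar from the Gelfand--Dickey expansion \cite{GD}. Let $g_k(\tau,s)=2\,{\rm Im}[v_k(s)v_k^*(\tau)]$ be the solution of the mode equation with $g_k=0$ and $\partial_\tau g_k=1$ at $\tau=s$. It is bounded at fixed $k$. The function $g_k^2/2$ is annihilated by $L$, and at $\tau=s$ its value and first two derivatives are $0,0,1$. It is therefore the retarded Green function of $L$. No non-zero combination of $|v_k|^2$, $v_k^2$ and $v_k^{*2}$ tends to zero in the past. Hence, if $F$, $F'$ and $F''$ tend to zero in the past and $LF$ is integrable,
\be\label{green}
F(\tau)=\frac12\int_{-\infty}^\tau g_k(\tau,s)^2\,(LF)(s)\,ds\ .
\ee
Now $L|m|^2=0$, $L1=-2U'$ and $LU=U'''+4k^2U'-6UU'$. The terms in $k^2$ cancel in $LD$, and we find
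\be\label{exact}
LD=\tfrac12Q\ ,\qquad D(k,\tau)=\frac14\int_{-\infty}^\tau g_k(\tau,s)^2\,Q(s)\,ds\ ,\qquad Q\equiv6UU'-U'''\ .
\ee
This gives both renormalized spectra for every $k$ and every time. The source $Q$, which is the Korteweg--de Vries expression, does not depend on $k$, and the kernel is non-negative. In particular, the renormalized spectrum is positive on all scales if $Q\ge0$ and $Q\not\equiv0$.

For $U=(\nu^2-\frac14)/\tau^2$ one has $Q=12(\nu^2-\frac14)(\nu^2-\frac94)/|\tau|^5$, which explains the vanishing of the renormalized spectrum in de Sitter space \cite{Parker}. For $\nu=\frac32+\delta$ and $k|\tau|=e^{-n}\ll1$, the small-argument form of the Hankel function gives, to first order in $\delta$,
\be\label{slowD}
\tau^2D\simeq\delta\left(2n-\tfrac32-2C\right)\ ,\qquad C\equiv\gamma_E+\ln2-2\approx-0.73\ .
\ee
With $\delta=\epsilon$ for tensors and $\delta=\epsilon+\epsilon_2/2$ for scalars, these are the spectra of \cite{ANOP}, apart from the term $-2C$. That term comes from the first-order correction to the frozen amplitude and does not affect their consistency condition.

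Formula (\ref{green}) also allows comparisons, in the spirit of Hartman's monotonicity theorems \cite{Hartman}. Let us first take the tensorial modes and suppose that, for $\tau\le\tau_f$,
\be\label{condt}
U_t''\ge0\ ,\qquad Q_t'\ge0\ ,\qquad Q_t\not\equiv0\ .
\ee
Integrating from the past, we get $U_t'\ge0$ and $Q_t\ge0$. Thus $D_t\ge0$, and $D_t(k,\tau_f)>0$. The time derivative of the first equation in (\ref{exact}) is
\be
L_tD_t'=\tfrac12Q_t'+2U_t''D_t+4U_t'D_t'\ .
\ee
By (\ref{green}), this is a Volterra equation for $D_t'$ with a non-negative inhomogeneous term and a non-negative integrable kernel. Its iteration gives $D_t'\ge0$. For $k_2>k_1$ we may then apply (\ref{green}), at wavenumber $k_2$, to the difference of two spectra:
\be\label{red}
D_t(k_2,\tau_f)-D_t(k_1,\tau_f)=-2(k_2^2-k_1^2)\int_{-\infty}^{\tau_f} g_{k_2}^2\,D_t'(k_1,s)\,ds<0\ .
\ee
The renormalized tensorial spectrum is thus strictly red on all scales. Since $U_t=(2-\epsilon)a^2H^2>0$, the ratio $P_t^{ren}/P_t=D_t/(D_t+k^2+U_t/2)$ also decreases with $k$.

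Turning to the scalar modes, put $\Delta=U_s-U_t$ and $\gamma=U_s(\tau_f)/U_t(\tau_f)$, and suppose in addition that, for $\tau\le\tau_f$,
\be\label{conds}
\Delta'\ge0\ ,\qquad Q_s\ge\gamma Q_t\ .
\ee
Then $\Delta\ge0$, $\gamma\ge1$, and
\be
L_s(D_s-\gamma D_t)=\tfrac12(Q_s-\gamma Q_t)+\gamma\,(4\Delta D_t'+2\Delta'D_t)\ge0\ ,
\ee
so that $D_s\ge\gamma D_t$. At $\tau_f$ we have $(k^2+U_s/2)/(k^2+U_t/2)\le\gamma\le D_s/D_t$, which is the statement that the subtraction removes a smaller fraction of the scalar spectrum than of the tensorial one. In summary, (\ref{condt}) and (\ref{conds}) imply that, at $\tau_f$ and for all $k$,
\be\label{order}
0<r^{ren}\le r\ ,\qquad P_t^{ren}\ \hbox{and}\ P_t^{ren}/P_t\ \hbox{decrease with}\ k\ .
\ee
These conditions cover the usual models with growing $\epsilon$. Up to relative corrections of first order in the flow functions, $U_t''=12(aH)^4$, $Q_t'=360\epsilon(aH)^6$, $Q_t=72\epsilon(aH)^5$, $Q_s-Q_t=36\epsilon_2(aH)^5$, $\Delta'=3\epsilon_2(aH)^3$ and $\gamma-1=\frac34\epsilon_2(\tau_f)$. Both conditions therefore hold when $\epsilon_2/\epsilon$ stays above a positive constant and the flow functions are small enough, as in the slow-roll stage of monomial and plateau potentials. There is no restriction on $n\epsilon$.

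\section{The consistency condition without slow roll}

We now return to the general assumptions (i) and (ii). For a spectrum $P$ at time $\tau_f$ we define
\be\label{window}
\ln\bar P(\kappa)=\int_0^\infty\frac{dk}{k}\,W\!\left(\ln\frac k\kappa\right)\ln P(k)\ ,\qquad W(t)=\frac1{\pi\cosh t}\ .
\ee
The window has unit area and standard deviation $\pi/2$, and it leaves a power law unchanged. With $\partial\equiv\partial/\partial\ln\kappa$ we set
\be
\bar r=\frac{\bar P_t}{\bar P_{\cal R}}\ ,\qquad\bar n_t=\partial\ln\bar P_t\ ,\qquad\bar n_t'=\partial\bar n_t\ ,\qquad X=\frac{\bar n_t'-\bar n_t}{2}\ .
\ee
We also write $x=\kappa/aH$, and we mark values at $\tau_f$ with the subscript $f$. The derivation has three steps. We express $\bar P$ through a mode of imaginary wavenumber, we bound $\bar r$ by a weighted mean of $\epsilon$, and we bound that mean by $X$.

Let us begin with the analytic properties of $m$, which are the same for both types of perturbation. For ${\rm Im}\,k\ge0$ the kernel in (\ref{volterra}) is bounded by $\min(\tau_f-s,1/|k|)$. Hence $m$ is analytic for ${\rm Im}\,k>0$, continuous up to the real axis except at $k=0$, and tends to $1$ as $|k|\to\infty$. Gronwall's inequality and $U=O(\tau^{-2})$ give $|m|\le A|1+i/k|^b$ for some positive constants $A$ and $b$.

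Moreover, $m$ has no zeros. On the real axis this follows from the Wronskian condition. For ${\rm Im}\,k>0$ the function $\psi=e^{-ik\tau}m/Z$ decays exponentially in the past and obeys $(Z^2\psi')'=-k^2Z^2\psi$. A zero at time $\tau$ would give $\int^\tau Z^2|\psi'|^2=k^2\int^\tau Z^2|\psi|^2$, which forces $k$ to be real.

For $k=i\kappa$ it follows that $\psi>0$ and $Z^2\psi'=\kappa^2\int^\tau Z^2\psi>0$. The ratio $y=\psi'/(\kappa\psi)$ is then positive, tends to $1$ in the past, and satisfies
\be\label{ricc}
y'=\kappa(1-y^2)-2\frac{Z'}{Z}\,y\ .
\ee
This equation gives $y\le1+2B/\kappa$, where $B=\sup|Z'/Z|$. Also, $(Z^2\psi\psi')'=Z^2(\psi'^2+\kappa^2\psi^2)\ge2\kappa Z^2\psi\psi'$ shows that $m^2y$ never decreases. Therefore $m(i\kappa)^2\ge1/y\ge(1+2B/\kappa)^{-1}$.

Consider now $h(k)=\ln(A|1+i/k|^b/|m|)$, which is harmonic and non-negative in the upper half-plane. By Herglotz's theorem \cite{Koosis}, such a function is the Poisson integral of a positive measure on the real line plus a multiple of ${\rm Im}\,k$. That multiple is zero because $h$ is bounded at infinity. By continuity the measure is $h\,dk$, except for a possible point mass at the origin, proportional to $\lim_{\kappa\to0}\kappa h(i\kappa)$. The lower bound on $m(i\kappa)$ makes this limit zero. Since $\ln|1+i/k|$ is the Poisson integral of its boundary values, so is $\ln|m|$. Using $|m(-k)|=|m(k)|$ we obtain
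\be\label{poisson}
\ln m(i\kappa)=\frac2\pi\int_0^\infty\frac{\kappa\,dk}{k^2+\kappa^2}\ln|m(k)|=\int_0^\infty\frac{dk}{k}\,W\!\left(\ln\frac k\kappa\right)\ln|m(k)|\ .
\ee
The averaged spectra are thus given by (\ref{spectra}) with $k^2|m(k)|^2$ replaced by $\kappa^2m(i\kappa)^2$. From here on all modes are taken at $k=i\kappa$, and
\be\label{bars}
\bar r=16\left(\frac{\psi_t}{\psi_s}\right)_f^2\ ,\qquad\bar n_t=2+2\,\partial\ln m_{t,f}\ ,\qquad 1+X=(\partial^2-\partial)\ln m_{t,f}\ .
\ee

For the second step we need a weight built from the tensorial modes. Let $y$ now denote the tensorial solution of (\ref{ricc}), and introduce a companion $u$ that is integrated backwards from $N_f$:
\be\label{yu}
y_N=x(1-y^2)-2y\ ,\qquad u_N=-x(1-u^2)+2u\ ,\qquad u_f=0\ .
\ee
Note that $x_N=-(1-\epsilon)x$, so $x$ grows exponentially as $N\to-\infty$.

The early-time behavior is as follows. We have $y=1-1/x+m_t'/(\kappa m_t)$. By (\ref{volterra}), $m_t\to1$ and $m_t'=O(\tau^{-2})$, locally uniformly for ${\rm Re}\,\kappa>0$, so these estimates may be differentiated in $\kappa$. The signs of (\ref{yu}) at the endpoints of $[0,1]$ keep $y$ in $(0,1)$ and $u$ in $[0,1)$. The equations
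\[
(1-u)'=\kappa(1+u)(1-u)-2aHu\ ,\qquad(\partial u)'=2(\kappa u+aH)\,\partial u-\kappa(1-u^2)
\]
are exponentially damped towards the past, and their sources are $O(1/|\tau|)$, the second as a consequence of the first. Altogether, locally uniformly in $\kappa$,
\be\label{early}
y=1-\frac1x+O(x^{-2})\ ,\qquad y_N,\ \partial y,\ 1-u,\ \partial u=O(1/x)\ ,\qquad\partial\ln m_t\to0\ .
\ee

It is convenient to write $y=\tanh\theta$ and $u=\tanh\chi$. Then
\be\label{angles}
\theta_N=x-\sinh2\theta\ ,\qquad\chi_N=-x+\sinh2\chi\ ,
\ee
and by (\ref{early}) both $\theta_N$ and $\partial\theta$ are bounded in the past. Differentiation of (\ref{angles}) gives
\[
\theta_{NN}=-(1-\epsilon)x-2\theta_N\cosh2\theta\ ,\qquad\chi_{NN}=(1-\epsilon)x+2\chi_N\cosh2\chi\ .
\]
We integrate the first equation from the past and the second backwards from $\chi_N(N_f)=-x_f$. Since $\epsilon\le1$, we find $\theta_N\le0$ and $\chi_N\le0$. Hence $\sinh2\chi\le x\le\sinh2\theta$, and so $u\le y$. Let us define
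\be
q=\frac{yu}{1+yu}\ ,\qquad\Omega=\frac{(1-y)(1-u)}{1+yu}=1-\tanh(\theta+\chi)\ ,\qquad\mu=\frac{2x(y-u)}{1+yu}\ .
\ee
From (\ref{yu}) one checks that
\be\label{mu}
\mu=-2q_N=x\,\Omega_N\ .
\ee
As $q$ runs from $1/2$ in the past to $0$ at $N_f$, the function $\mu\ge0$ is a probability density. Here and below, integrals over $N$ extend from $-\infty$ to $N_f$.

We can now compare the scalar mode with the tensorial one. Let $\lambda=y_s/y$, where $y_s$ is the scalar solution of (\ref{ricc}). The mode equations for $\psi_t$ and $\psi_s$ give
\[
\left(\ln\frac{\psi_s}{\psi_t}\right)_N=xy(\lambda-1)\ ,\qquad\left(\ln\frac{\epsilon\lambda\psi_s}{\psi_t}\right)_N=\frac xy\left(\frac1\lambda-1\right)\ ,
\]
the second because $\epsilon\lambda\psi_s/\psi_t=Z_s^2\psi_s'/(Z_t^2\psi_t')$. Consequently the combination $\Phi=\ln(\psi_s/\psi_t)+q\ln(\epsilon\lambda)$ satisfies
\be\label{Phi}
\Phi_N=-\frac\mu2\ln\epsilon+\frac{x}{1+yu}\left[y\,(\lambda-1-\ln\lambda)+u\left(\frac1\lambda-1+\ln\lambda\right)\right]\ .
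\ee
Both terms in the square bracket are non-negative. In the past $\Phi=\ln(m_s/m_t)+(q-\frac12)\ln\epsilon+q\ln\lambda\to0$, since $q-\frac12=O(1/x)$ and $\ln\epsilon=O(|N|)$. At the other end $\Phi_f=\frac12\ln(16/\bar r)$. Integrating (\ref{Phi}) and using Jensen's inequality, we obtain
\be\label{step2}
\bar r\le16\exp\int\mu\ln\epsilon\,dN\le16E\ ,\qquad E\equiv\int\mu\,\epsilon\,dN\ .
\ee
No derivative of $\epsilon$ appears in this bound, which is why features do not spoil it.

The third step is to relate $E$ to the tensorial spectrum. With $\rho=u/(1+yu)$, equations (\ref{yu}) and $(\ln m_t)_N=1-x(1-y)$ give
\[
\rho_N=-x+2(1+xy)\rho\ ,\qquad(\partial y)_N=x(1-y^2)-2(1+xy)\,\partial y\ ,
\]
and hence $(\partial\ln m_t+\rho\,\partial y)_N=-x\Omega$. We integrate this identity, and we also integrate $-x_N\Omega$ by parts with the help of (\ref{mu}). The boundary terms in the past vanish by (\ref{early}), and we get
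\be\label{sums}
\int x\Omega\,dN=-\partial\ln m_{t,f}\ ,\qquad\int(1-\epsilon)\,x\Omega\,dN=1-x_f(1-y_f)\ .
\ee
Their difference yields an exact expression for the averaged tensorial index,
\be\label{tilt}
\bar n_t=-2\int\epsilon\,x\Omega\,dN+2x_f(1-y_f)<2x_f\ .
\ee

Next take a constant $c\in[0,1]$ and the derivative ${\cal D}=(1-c)\partial+\partial_N$ at fixed $N_f$, for which ${\cal D}x=(\epsilon-c)x$. We shall compute the integral
\be
I=-\int(\epsilon-c)\,x\,{\cal D}\Omega\,dN
\ee
in two ways. On the one hand, (\ref{mu}) and $\partial x=x$ give
\[
I=-(1-c)(\partial-1)\int(\epsilon-c)\,x\Omega\,dN-(E-c)\ .
\]
The derivative may be taken outside the integral because $x\Omega$ and $x\,\partial\Omega$ are $O(1/x)$. By (\ref{sums}) the remaining integral equals $-(1-c)\,\partial\ln m_{t,f}-1+x_f(1-y_f)$. Using (\ref{bars}), we find
\be\label{Ione}
I=(1-c)^2X+c^2-E+(1-c)\,x_f\,\partial y_f\ .
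\ee

On the other hand, let $p={\cal D}\theta$, $w={\cal D}\chi$ and $S=\cosh^{-2}(\theta+\chi)$, so that $-{\cal D}\Omega=S(p+w)$. From (\ref{angles}),
\[
p_N=(\epsilon-c)x-2p\cosh2\theta\ ,\qquad w_N=-(\epsilon-c)x+2w\cosh2\chi\ ,
\]
and $S_N=2S(\cosh2\theta-\cosh2\chi)$. The integrand of $I$ is therefore a total derivative plus a sum of squares:
\be\label{squares}
(\epsilon-c)\,xS\,(p+w)=\tfrac12\left[S(p^2-w^2)\right]_N+S\,(\cosh2\theta+\cosh2\chi)(p^2+w^2)\ .
\ee
Only two boundary terms can be negative. One is $-\frac12Sp^2$ in the past, which tends to zero because $p$ is bounded and $S=O(x^{-2})$. The other is $-\frac12Sw^2$ at $N_f$, where $w=-x_f$ and $S\le1$. Hence $I\ge-x_f^2/2$.

It remains to bound the last term of (\ref{Ione}). We have $(\partial\theta)_N=x-2\cosh2\theta\,\partial\theta$, and $\epsilon>0$ implies $x(N_1)\le x(N)e^{N-N_1}$ for $N_1\le N$. Thus
\[
0\le\partial y\le\partial\theta\le\int_{-\infty}^Ne^{-2(N-N_1)}x(N_1)\,dN_1\le x(N)\ .
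\]
Combining this with (\ref{step2}), (\ref{Ione}) and the bound on $I$, we arrive at
\be\label{family}
\frac{\bar r}{16}\le(1-c)^2X+c^2+\frac32x_f^2\qquad\hbox{for all }c\in[0,1]\ .
\ee
Let $X_+=\max(X,0)$. The choice $c=X_+/(1+X_+)$ gives the consistency condition
\be\label{main}
\boxed{\ \bar r\le\frac{16X_+}{1+X_+}+24\left(\frac{\kappa}{a_fH_f}\right)^2\ ,\qquad X=\frac{\bar n_t'-\bar n_t}{2}\ }
\ee
for every $\kappa>0$ and every background obeying (i) and (ii).

The running can be eliminated. Put $k_f=a_fH_f$. For $c=0$, (\ref{family}) reads $d(\bar n_t/\kappa)/d\kappa\ge\bar r/(8\kappa^2)-3/k_f^2$. We integrate from $\kappa<k_f$ to $k_f$, where $\bar n_t<2$ by (\ref{tilt}), and obtain
\be\label{norun}
\kappa\int_\kappa^{k_f}\bar r(k)\,\frac{dk}{k^2}\le-8\,\bar n_t(\kappa)+40\,\frac{\kappa}{k_f}\ .
\ee
The left-hand side is essentially the mean of $\bar r$ over the first e-fold or two above $\kappa$.

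The bound (\ref{main}) is sharp. For constant $\epsilon<1$ one has $m_s=m_t$, so $\bar r=16\epsilon$. Also $m_t=\sqrt{2\xi/\pi}\,e^\xi K_\nu(\xi)$, with $\xi=x/(1-\epsilon)$ and $\nu=\frac12+\frac1{1-\epsilon}$. As $x_f\to0$ this gives $X\to\epsilon/(1-\epsilon)$, and (\ref{main}) becomes an equality. Every $X>0$ is reached in this way, so no smaller function of $X$ can replace $16X/(1+X)$.

The slow-roll expansion provides an independent check. Let $X_0=(n_t'-n_t)/2$ be built from the frozen, unaveraged spectrum. The second-order amplitudes of \cite{Leach}, together with $d/d\ln k=(1-\epsilon)^{-1}d/dN$, give
\[
\ln\frac r{16\epsilon}=T+\left(1-\frac{\pi^2}8\right)\epsilon_2^2\ ,\qquad\ln\frac{X_0}{(1+X_0)\,\epsilon}=T-\frac{\pi^2}{24}\epsilon_2^2
\]
up to cubic terms, with the same $T=C\epsilon_2+(C+5-\frac{\pi^2}2)\epsilon\epsilon_2+(\frac{C^2}2-\frac{\pi^2}{24})\epsilon_2\epsilon_3$ in both. To this order the average (\ref{window}) acts as $1+\frac{\pi^2}8\partial^2$. It adds $\frac{\pi^2}8\epsilon_2\epsilon_3$ to the first expression and $\frac{\pi^2}8(\epsilon_2^2+\epsilon_2\epsilon_3)$ to the second. Therefore
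\be\label{check}
r\simeq\frac{16X_0}{1+X_0}\left[1+\left(1-\frac{\pi^2}{12}\right)\epsilon_2^2\right]\ ,\qquad\bar r\simeq\frac{16X}{1+X}\left[1-\left(\frac{5\pi^2}{24}-1\right)\epsilon_2^2\right]\ .
\ee
All terms of indefinite sign cancel, as (\ref{main}) requires. The bound is an equality through next-to-leading order, and it thus contains the standard relation and its first correction. Since $\pi^2<12$, the unaveraged quantities violate it at the following order.

Finally, let us include renormalization. Consider first the adiabatic subtraction at $\tau_f$, under conditions (\ref{condt}) and (\ref{conds}). The averages of the renormalized spectra exist. Indeed, $D_t\le D_s\le k^2|m_s|^2$, and $D_t$ is bounded below at small $k$ by (\ref{red}). At large $k$ it is bounded below by a positive multiple of $k^{-2}$, because $g_k=k^{-1}\sin k(\tau-s)+O(k^{-2})$ in (\ref{exact}). The window is positive, so (\ref{order}) implies $\bar r^{ren}\le\bar r$ and $\bar n_t^{ren}\le\bar n_t$. Both changes strengthen (\ref{norun}), and we conclude that
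\be\label{renad}
\kappa\int_\kappa^{k_f}\bar r^{ren}(k)\,\frac{dk}{k^2}\le-8\,\bar n_t^{ren}(\kappa)+40\,\frac{\kappa}{k_f}\ .
\ee
This holds even when the subtraction removes most of both spectra.

For an arbitrary scheme, and assuming only (i) and (ii), write $|P^{ren}|=Pe^{\sigma}$ for each spectrum. Define the averaged quantities with $|P^{ren}|$, and suppose that $\|\sigma\|=\int W(\ln(k/\kappa))\,|\sigma(k)|\,dk/k$ is finite. The first two derivatives of $W$ are bounded in modulus by $W$. Hence $|X^{ren}-X|\le\|\sigma_t\|$, and also $|\ln(\bar r^{ren}/\bar r)|\le\|\sigma_t\|+\|\sigma_s\|$. The function $X_+/(1+X_+)$ has slope at most one, so (\ref{main}) gives
\be\label{renany}
\bar r^{ren}\le e^{\|\sigma_t\|+\|\sigma_s\|}\left[\frac{16X_+^{ren}}{1+X_+^{ren}}+16\|\sigma_t\|+24x_f^2\right]\ .
\ee
No control of the scale derivatives of the subtraction is needed. Moreover, $W(\ln(k/\kappa))\le2\kappa/(\pi k)$ implies $\|\sigma\|\le(2\kappa/\pi)\int|\sigma|\,dk/k^2$. When this integral is finite, $\|\sigma\|=O(x_f)$ as $\kappa\to0$. Its convergence at small $k$ only requires the relative subtraction to vanish as a power of $k$ higher than the first, which is the behavior found in \cite{soft}.

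\section{Conclusions}

We have shown that canonical single-field inflation obeys a consistency condition that does not depend on slow roll. For a scale that leaves the Hubble radius 50 e-folds before the end of inflation, $x_f\sim e^{-50}$ and the last term of (\ref{main}) is of order $10^{-42}$. Dropping it, a non-zero tensorial signal requires $\bar n_t'>\bar n_t$ and
\be
\bar r\le\frac{16\,(\bar n_t'-\bar n_t)}{2+\bar n_t'-\bar n_t}\ .
\ee
A failure of one of the perturbative relations \cite{higher,Giare} can be attributed to a feature in the potential or to a departure from slow roll. A failure of this inequality cannot. It would exclude every model of the class considered here, whatever its potential.

The possibility of a flat or blue tensorial spectrum raised in \cite{ANOP} can now be located precisely. It appears when each mode is evaluated at its own time, with $n$ fixed in (\ref{slowD}), so that $P_t^{ren}\propto\epsilon H^2$ at Hubble exit. That prescription is contained, to all orders, in (\ref{exact}) with $\tau=\tau(k)$. When all modes are evaluated at a common time and (\ref{condt}) holds, the same subtraction gives a strictly red spectrum. If (\ref{conds}) also holds, (\ref{renad}) bounds the slope. For instance, $\bar r^{ren}\ge r_0$ between $\kappa$ and $e\kappa\le k_f$ forces $\bar n_t^{ren}(\kappa)\le-0.079\,r_0+5x_f$. If instead the subtraction is small on the scales of interest, as found in \cite{PS,soft}, (\ref{renany}) bounds its effect on the sharp inequality.

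The results have definite limits. They are one-sided bounds, and they assume linear perturbations, the Bunch--Davies state and unit sound speed. They do not decide at what time the subtraction ought to be evaluated, and we have proved (\ref{renad}) only under (\ref{condt}) and (\ref{conds}). Their application to the CMB relies on the usual conservation of the perturbations outside the Hubble radius after $\tau_f$. Finally, the window (\ref{window}) has exponential tails, so a test with data needs a bound on $\ln P$ outside the observed range, as well as a measurement of the tensorial index.

\end{document}
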